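\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{About the finite size correction to the Parisi formula below the Almeida-Thouless line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns the Sherrington-Kirkpatrick model \cite{sk} in a magnetic field. We prove that, everywhere below the Almeida-Thouless line \cite{at}, the quenched free energy per site of $N$ spins exceeds the Parisi value \cite{MPV} by at least a constant times $N^{-6/7}$. Toninelli \cite{T} showed that it exceeds the replica symmetric value, by inserting a suitable order parameter in Guerra's bound \cite{G}. We insert a random, rapidly oscillating one, and we estimate the remainder which that bound discards. The argument covers every even mixed $p$-spin model whose Parisi measure has an interval in its support.

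Let $\xi(q)=\sum_p\beta_p^2q^p$ be a non-zero even polynomial with $\xi(0)=0$. Let $H$ be the centered Gaussian process on $\{-1,1\}^N$ with covariance $N\xi(R)$, where $R=\sigma\cdot\sigma'/N$ is the overlap, and put
$$
\alpha_N=\frac1N\,\E\ln\sum_\sigma\exp\Big(H(\sigma)+y_0\sum_i\sigma_i\Big).
$$
For $\xi(q)=\beta^2q^2/2$ and $y_0=\beta h$, this is $-\beta$ times the quenched free energy per site of the Sherrington-Kirkpatrick model. A point $(\beta,h)$ with $h\ne0$ lies below the Almeida-Thouless line when
\begin{equation}\label{below}
\beta^2\,\E\cosh^{-4}(\beta z\sqrt{\bar q}+\beta h)>1,
\qquad\text{where}\quad
\bar q=\E\tanh^2(\beta z\sqrt{\bar q}+\beta h)
\end{equation}
and $z$ is a standard Gaussian variable.

We use $r=\xi'(q)\in[0,T]$, $T=\xi'(1)$, as the independent variable, and write $q(r)$ for the inverse function. An order parameter $x$ is the distribution function of a probability measure $\mu$ on $[0,T]$. The Parisi functional is
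$$
P(x)=u(0,y_0)-\frac12\int_0^Tq(r)x(r)\,dr,
$$
where, with primes on $u$ denoting derivatives in $y$,
$$
\partial_ru+\tfrac12(u''+x\,u'^2)=0,\qquad u(T,y)=\ln2\cosh y .
$$
It has a unique minimizer $x_*$ \cite{AC}, whose measure $\mu_*$ is the Parisi measure. We put $\alpha_P=P(x_*)$. Then $\alpha_N\le\alpha_P$ for all $N$, and $\alpha_N\to\alpha_P$ \cite{G,Tal}.

Our result is the following. {\itshape If the support of $\mu_*$ contains an interval of positive length, there is $c=c(\xi,y_0)>0$ such that
\begin{equation}\label{main}
\alpha_N\le\alpha_P-c\,N^{-6/7}\qquad\text{for every }N.
\end{equation}
In particular, (\ref{main}) holds for the Sherrington-Kirkpatrick model whenever $h\neq0$ and (\ref{below}) is satisfied.}

The second statement follows from the first. Under (\ref{below}), $\alpha_P$ is strictly smaller than the replica symmetric value \cite{T}, so $\mu_*$ is not a point mass. Lopatto \cite[Theorem 1.1]{L2} has proved that, for $h>0$, a Parisi measure of this model which is not a point mass has a non-degenerate interval as its support. The case $h<0$ follows by symmetry. The hypothesis also holds in the Gardner phase of the pure $p$-spin model, $p\geq4$ even, where the support consists of the origin and an interval \cite{Z}. These two preprints are used only to verify the hypothesis.

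In the limit $N\to\infty$, the picture begun in \cite{T} is complete: replica symmetry holds up to the line \cite{L1}, and is fully broken below it \cite{L2}. At finite $N$, Kusuoka and Nakajima \cite{KN} proved that $N(\alpha_P-\alpha_N)$ is bounded strictly above the line. By (\ref{main}), it grows at least like $N^{1/7}$ at every point below. We know of no earlier polynomial improvement of Guerra's bound for $h\ne0$.

The closest work, by Aronow and Lopatto \cite{AL} and in the preprint \cite{OAI}, concerns the Sherrington-Kirkpatrick model at $h=0$. There the fractional moments of the partition function depart from the Parisi value only at fifth order, so lower bounds on the fluctuations also bound $\alpha_P-\alpha_N$ from below. We claim no improvement in that case. In a field this route is not available, since the fluctuations are Gaussian and of order $\sqrt N$ \cite{CDP}. We do not expect $6/7$ to be optimal: the physics literature proposes $2/3$ \cite{ABMM} and about $0.8$ \cite{PST} at zero field.

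\medskip
We begin the proof by recalling some properties of $P$, see \cite{AC,AC2,JT} and \cite[Section 2]{L2}. Let $dX_r=x\,u'(r,X_r)\,dr+d\omega_r$, where $X_0=y_0$ and $\omega$ is a Brownian motion. Evaluating the derivatives of $u$ at $(r,X_r)$, define
$$
\Gamma_x(r)=\E u'^2,\qquad A_x(r)=\E u'''^2,\qquad B_x(r)=2\,\E u''^3 .
$$
Then
\begin{equation}\label{ito}
\frac{d}{d\varepsilon}P(x+\varepsilon\delta)=\frac12\int_0^T\delta\,(\Gamma_{x+\varepsilon\delta}-q)\,dr,
\qquad \Gamma_x'=\E u''^2,\qquad \Gamma_x''=A_x-xB_x .
\end{equation}

Let $M_x(r)$ be the expectation of a fixed polynomial in $u',u'',\dots$. These derivatives are bounded uniformly in $x$. By It\^o's formula, $M_x'=M_x^{(0)}+xM_x^{(1)}$, where $M^{(0)}$ and $M^{(1)}$ are of the same type. Thus $M_x$ is Lipschitz in $r$, uniformly in $x$. Moreover,
\begin{equation}\label{stab}
\sup_r|M_x-M_{\hat x}|+\int_0^T|M_x'-M_{\hat x}'|\,dr\le C\|x-\hat x\|_1 .
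\end{equation}
Indeed, the difference of the two solutions $u$ satisfies a linear equation with source $O(|x-\hat x|)$. Differentiate it in $y$, and apply the maximum principle and Gronwall's inequality. Each derivative of the difference is then $O(\|x-\hat x\|_1)$, and so is the difference of the two diffusions, driven by the same $\omega$. This bounds the first term of (\ref{stab}), and the formula for $M_x'$ bounds the second.

A star denotes quantities computed at $x_*$. On the support of $\mu_*$ one has $\Gamma_*=q$ \cite{JT,Chen}. Take an open interval in the support, bounded away from $0$. Since $u''\ge0$, on it we have
$$
B_*\ge2(q')^{3/2}>0,\qquad x_*=(A_*-q'')/B_* .
$$
So $x_*$ is continuous there, which makes $A_*$, $B_*$, and hence $x_*$, continuously differentiable. As $x_*$ is not constant, we can fix a compact interval $J\subset(0,T)$ of positive length on which
\begin{equation}\label{J}
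\Gamma_*=q,\qquad B_*\ge c,\qquad c\le\rho\equiv x_*'\le C .
\end{equation}
From now on, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\xi$, $y_0$, $J$ and a function $\psi_0$ fixed below.

\medskip
We shall need Guerra's bound with its remainder. Given $x$ and $\lambda=1-t\in(0,1)$, let $\Phi(r,y)$, $y\in\mathbb R^N$, solve
$$
\partial_r\Phi+\frac\lambda2\big(\Delta\Phi+x|\nabla\Phi|^2\big)=0,\qquad
\Phi(T,y)=\ln\sum_\sigma e^{\sqrt tH(\sigma)+\sigma\cdot y}.
$$
With $\omega$ now an $N$-dimensional Brownian motion independent of $H$, let
$$
dY_r=\lambda x\,\nabla\Phi(r,Y_r)\,dr+\sqrt\lambda\,d\omega_r,\qquad Y_0=(y_0,\dots,y_0),
$$
and draw $\sigma$ with probability proportional to $e^{\sqrt tH(\sigma)+\sigma\cdot Y_T}$. Let $\cF_r$ be generated by $H$ and by $\omega$ up to time $r$. Then
$$
m_r\equiv\nabla\Phi(r,Y_r)=\E[\sigma\,|\,\cF_r].
$$
Let $R_r$ be the overlap of two copies of $\sigma$ which are conditionally independent given $\cF_r$. We define
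\begin{gather*}
g(r)=\E R_r=\E|m_r|^2/N,\qquad V(r)=\E\big(R_r-q(r)\big)^2,\\
W=W(\lambda,x)=\int\E\Big[\xi(R_r)-\xi(q(r))-r\big(R_r-q(r)\big)\Big]d\mu(r)\ge0 .
\end{gather*}
For fixed $N$, the space derivatives of $\Phi$ are bounded and Lipschitz in $x\in L^1$, uniformly in $H$, as in dimension one. This justifies the differentiations below. It also shows that the moments of $R_r$ are continuous in $r$ and, uniformly in $r$, in $x$. We may therefore pass from atomic to general $\mu$.

For atomic $\mu$ the same system is described by a Ruelle cascade. Let $v_a$ be the weights of the cascade with parameter $x$. Let $r_{aa'}$ be the atom of $\mu$ which labels the last common ancestor of the leaves $a,a'$. Let $z_i(a)$ be independent centered Gaussian fields with covariance $r_{aa'}$. Sample replicas $(\sigma^l,a^l)$ with weights
\begin{equation}\label{rpc}
v_a\exp\Big(\sqrt tH(\sigma)+\sum_i\sigma_i\big(y_0+\sqrt\lambda z_i(a)\big)\Big),
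\end{equation}
write $r_{ll'}=r_{a^la^{l'}}$, and average over all the disorder. We use the invariance of cascades under reweighting \cite{BS,PT}, \cite[Theorem 4.4]{P}, in the following form. The variable $r_{12}$ has law $\mu$. Given all the $r_{ll'}$, the configurations $\sigma^l$ are produced by copies of $Y$ which branch at the times $r_{ll'}$. In particular, given all the $r_{ll'}$, two groups of spins with no interaction and independent disorder are independent.

Gaussian integration by parts in (\ref{rpc}) gives
$$
\frac{d}{dt}\,\frac1N\,\E\Phi(0,Y_0)=-\frac12\int_0^Tq\,x\,dr-\frac12W .
$$
Integrating in $t$, we obtain Guerra's sum rule \cite{G,Tal,PT}:
\begin{equation}\label{sum}
P(x)-\alpha_N=\frac12\int_0^1W(\lambda,x)\,d\lambda .
\end{equation}
On $[-1,1]$ we have $0\le\xi''\le C$, and $\xi''$ is bounded below near $q(J)$. Hence
\begin{equation}\label{coer}
\int\E\big(\xi'(R_r)-r\big)^2d\mu(r)\le CW,\qquad \int_JV\,d\mu\le CW .
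\end{equation}
For the first inequality, note that $\phi=\xi'-r$ satisfies $\phi(R)^2=2\int_{q}^R\phi\,\xi''\le C\int_q^R\phi$, with $q=q(r)$.

\medskip
By (\ref{sum}), it is enough to exhibit order parameters for which the remainder is larger than the excess $P(x)-\alpha_P$. Put
$$
w=N^{-1/7},
$$
and choose $n=\lfloor|J|/w\rfloor$ consecutive intervals $I_1,\dots,I_n$ of length $w$ in $J$. Fix a non-zero smooth function $\psi_0$, with compact support in $(0,1)$ and zero integral. Let $\psi_j$ be its copy on $I_j$, obtained by an affine change of the variable. Let $\zeta_1,\dots,\zeta_n$ be independent and uniform in $[-1,1]$. For a constant $\eta\in(0,1)$, to be fixed at the end, we take
\begin{equation}\label{trial}
x_\zeta=x_*+\delta,\qquad\delta=\eta w^4\psi'',\qquad\psi=\sum_j\zeta_j\psi_j .
\end{equation}
Note that $\delta=O(\eta w^2)$ and $\delta'=O(\eta w)$. For large $N$, therefore, $x_\zeta$ is an order parameter whose density on $J$ lies between two positive constants. We claim that, for $N\ge N_0(\eta)$,
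\begin{align}
P(x_\zeta)-\alpha_P&\le C\eta^2w^6,\label{cost}\\
\E_\zeta W(\lambda,x_\zeta)&\ge(c\eta-\eta^2)\,w^4\qquad\text{for all }0<\lambda\le w^2.\label{gain}
\end{align}
The constants $c,C$ do not depend on $\eta$.

The first claim is immediate. By (\ref{ito}), (\ref{J}) and two integrations by parts,
$$
P(x_\zeta)-\alpha_P=\frac{\eta w^4}2\int_0^1d\varepsilon\int_J\psi\,\big(\Gamma''_{x_*+\varepsilon\delta}-\Gamma''_*\big)\,dr .
$$
By (\ref{ito}) and (\ref{stab}), the difference in parentheses is $O(\|\delta\|_\infty)=O(\eta w^2)$, which gives (\ref{cost}).

The second claim rests on two estimates. One says that if the overlap fluctuates little, then $g$ hardly reacts to a change of $x$. The other, a cavity equation, forces $g$ to react. As a guide only, we note that for $\lambda=w^2$ the right side of (\ref{gain}) is of order $N^{-1}\lambda^{-3/2}$. This is the $p^{-3}$ singularity of the replica propagators \cite{DKT}, with $p^2=\lambda$.

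\medskip
The first estimate is
\begin{equation}\label{resp}
\Big|\frac{d}{d\varepsilon}\,g_{x+\varepsilon f}(s)\Big|_{\varepsilon=0}\Big|
\le4\lambda N\sqrt{V(s)}\int_0^T|f(r)|\sqrt{V(r)}\,dr ,
\end{equation}
for any order parameter $x$ and any bounded admissible direction $f$.

To prove it, put $S_r=|m_r|^2/N$ and $Q_r=\nabla^2\Phi(r,Y_r)$. The conditional expectation of $R_r$, given $\cF_r$ and the first copy, is $m_r\cdot\sigma/N$. Thus
\begin{equation}\label{pyth}
\E\big(S_r-q(r)\big)^2+N^{-2}\,\E\big(m_r\cdot(\sigma-m_r)\big)^2\le V(r).
\end{equation}
By It\^o's formula, $dm_r=\sqrt\lambda\,Q_r\,d\omega_r$, and $Q_r+\lambda\int_0^rxQ^2$ is a martingale. Since $Q_T$ is the covariance matrix of $\sigma$ given $\cF_T$,
$$
Q_r=\E\Big[Q_T+\lambda\int_r^TxQ^2\,\Big|\,\cF_r\Big],\qquad
\mathrm{Cov}(\sigma|\cF_r)=\E\Big[Q_T+\lambda\int_r^TQ^2\,\Big|\,\cF_r\Big].
$$
As $0\le x\le1$, we obtain the matrix inequality
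\begin{equation}\label{cov}
0\le Q_r\le\mathrm{Cov}(\sigma|\cF_r).
\end{equation}

For $r\le s$, let $G_s(r,y)=\E[S_s\,|\,H,\,Y_r=y]$ and $p_{r,s}=\nabla G_s(r,Y_r)$. The martingale $r\mapsto G_s(r,Y_r)$ has differential $\sqrt\lambda\,p_{r,s}\cdot d\omega_r$, so by (\ref{pyth})
\begin{equation}\label{qv}
\lambda\,\E\int_0^s|p_{r,s}|^2dr\le V(s).
\end{equation}
Differentiating the backward equation for $G_s$ in $y$, we see that $p_{r,s}+\lambda\int_0^rx\,Q\,p_{\cdot,s}$ is a martingale in $r$. Also $p_{s,s}=2Q_sm_s/N$. The integrand $\lambda xQp_{\cdot,s}$ is the covariation rate of $G_s(\cdot,Y)$ with $\int x\,dm$. It follows that
$$
p_{r,s}=\E\Big[\frac2NQ_sm_s+\big(S_s-q(s)\big)\int_r^sx\,dm\ \Big|\ \cF_r\Big].
$$
Martingale increments are orthogonal. Therefore, by (\ref{pyth}) and (\ref{cov}), both
$$
\E\,m_r\cdot Q_sm_r\qquad\text{and}\qquad\E\Big(m_r\cdot\int_r^sx\,dm\Big)^2
$$
are at most $N^2V(r)$. The Cauchy-Schwarz inequality then gives
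\begin{equation}\label{L}
|L(r,s)|\le3N\sqrt{V(r)V(s)},\qquad\text{where}\quad L(r,s)=\E\,m_r\cdot p_{r,s}.
\end{equation}

Linearizing the equation for $\Phi$, we find that its derivative in the direction $f$ is
$$
\Psi(r,y)=\frac{\lambda N}2\int_r^Tf(s)\,G_s(r,y)\,ds .
$$
The function $g(s)$ depends on $x$ through the observable $|\nabla\Phi(s,\cdot)|^2/N$ and through the drift of $Y$. Its derivative is accordingly
$$
\frac2N\,\E\,m_s\cdot\nabla\Psi(s,Y_s)
+\lambda\,\E\int_0^s\big(f\,m_r+x\nabla\Psi(r,Y_r)\big)\cdot p_{r,s}\,dr .
$$
Inserting the formula for $\Psi$, this becomes
$$
\lambda\int_0^Tf(r)\Big[L(r\wedge s,r\vee s)
+\frac{N\lambda}2\,\E\int_0^{r\wedge s}x(r')\,p_{r',r}\cdot p_{r',s}\,dr'\Big]dr .
$$
By (\ref{qv}) and (\ref{L}), the bracket is at most $\frac72N\sqrt{V(r)V(s)}$ in absolute value. This proves (\ref{resp}).

\medskip
We turn to the second estimate. Put
$$
\gamma(r)=\E\,\xi'(R_r),\qquad\theta(r)=\lambda r+t\gamma(r).
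$$
For every $k$, we have $\E R_r^k=N^{-k}\sum_{i_1,\dots,i_k}\E\big(\E[\sigma_{i_1}\cdots\sigma_{i_k}|\cF_r]\big)^2$. So $\gamma$ is non-decreasing, with values in $[0,T]$, and $\theta$ is a strictly increasing map of $[0,T]$ into itself. Let $\tilde x$ be the distribution function of the image of $\mu$ under $\theta$. We shall prove that
\begin{equation}\label{cav}
\int\big|g(r)-\Gamma_{\tilde x}(\theta(r))\big|\,d\mu(r)\le C\Big(W+\frac1N\Big),
\end{equation}
uniformly in $x$ and $\lambda$. This is a quantitative form of the critical point relation of Chen and Mourrat \cite{CM}. We obtain it with Talagrand's cavity interpolation \cite[Chapter 1]{Talbook}.

By continuity we may assume that $\mu$ is atomic, and use (\ref{rpc}). Splitting $H$ into its even and odd parts in $\sigma_N$, write $H=H^-+\sigma_NZ$. The processes $H^-$ and $Z$ are independent and depend only on the first $N-1$ spins. With $R^-=N^{-1}\sum_{i<N}\sigma_i\sigma_i'$, the covariance of $Z$ is
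$$
K=\frac N2\Big[\xi\Big(R^-+\frac1N\Big)-\xi\Big(R^--\frac1N\Big)\Big]=\xi'(R)+O\Big(\frac1N\Big).
$$
Let $z'(a)$ be an independent centered Gaussian field with covariance $\gamma(r_{aa'})$. In (\ref{rpc}), replace $Z$ by $\sqrt\tau Z+\sqrt{1-\tau}\,z'(a)$, and call $\nu_\tau$ the resulting average over replicas and disorder. Put $D_{ll'}=K_{ll'}-\gamma(r_{ll'})$, which is bounded.

The variances of $Z$ and $z'$ are constant. Hence, by Gaussian integration by parts, $\partial_\tau\nu_\tau(F)$ is a linear combination of terms
\begin{equation}\label{terms}
\nu_\tau\big(F\,\sigma_N^l\sigma_N^{l'}D_{ll'}\big),\qquad l\ne l' .
\end{equation}
The number of terms and their coefficients are bounded in terms of the number of replicas in $F$. In particular, $|\partial_\tau\nu_\tau(D_{12}^2)|\le C\nu_\tau(D_{12}^2)$. Since $\gamma(r)$ is the mean of $\xi'(R_r)$, Gronwall's inequality and (\ref{coer}) give, for all $\tau$,
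\begin{equation}\label{D2}
\nu_\tau(D_{12}^2)\le C\nu_1(D_{12}^2)\le C(W+1/N).
\end{equation}

Let $|\phi|\le1$, and let $e(r)$ be the conditional mean of $D_{12}$ under $\nu_0$, given $r_{12}=r$. We have $\nu_1(\phi(r_{12})D_{12})=O(1/N)$. By (\ref{terms}) and (\ref{D2}), the derivative in $\tau$ of $\nu_\tau(\phi(r_{12})D_{12})$ is $O(W+1/N)$. Taking $\phi$ to be the sign of $e$, we get
\begin{equation}\label{e}
\int|e|\,d\mu\le C(W+1/N).
\end{equation}

Now take $F=\phi(r_{12})\sigma_N^1\sigma_N^2$, with any $|\phi|\le1$. By the symmetry between sites, $\nu_1(F)=\int\phi\,g\,d\mu$. At $\tau=0$ the last spin is decoupled, and it feels a cascade field of covariance $\theta(r_{aa'})$. Hence $\nu_0(F)=\int\phi\,\Gamma_{\tilde x}(\theta)\,d\mu$.

At $\tau=0$, moreover, the last spin is independent of the others given all the $r_{ll'}$. We may thus replace $D_{ll'}$ by $e(r_{ll'})$ in (\ref{terms}). By (\ref{e}), the first derivative of $\nu_\tau(F)$ at $\tau=0$ is $O(W+1/N)$. The second derivative, at any $\tau$, contains two factors $D$, so it is $O(W+1/N)$ by (\ref{D2}). Taylor's formula and the supremum over $\phi$ yield (\ref{cav}).

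\medskip
We can now prove (\ref{gain}). Fix $\lambda\le w^2$ and $x=x_\zeta$, and set
$$
\cE=W+\eta^2w^4,\qquad b=g-q,\qquad d=\theta-r,\qquad\Lambda=\Gamma_{\tilde x}-\Gamma_* .
$$
We take $N$ so large that $w\le\eta$. Then $1/N=w^7\le\cE$ and $w^3\le\sqrt{\cE}$. From (\ref{coer}) and the bounds on the density of $\mu$ in $J$,
\begin{equation}\label{small}
\int d^2\,d\mu\le CW,\qquad\int_Jb^2\,dr\le\int_JV\,dr\le CW .
\end{equation}
Consequently
\begin{equation}\label{dist}
\|\tilde x-x_*\|_1\le\int|d|\,d\mu+\|\delta\|_1\le C\sqrt{\cE}.
\end{equation}
Expanding $\xi'$ around $q(r)$, and using $\xi''(q(r))=1/q'(r)$, we also have
\begin{equation}\label{db}
d=t\,b/q'+O(V)\qquad\text{on }J .
\end{equation}

First we linearize the cavity equation. On $J$ we have $\Gamma_*=q$, and $\Lambda'=O(\sqrt{\cE})$ by (\ref{stab}) and (\ref{dist}). Since $\Gamma_{\tilde x}'$ is Lipschitz, for $r\in J$
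$$
\Gamma_{\tilde x}(\theta)=q+\Lambda+(q'+\Lambda')\,d+O(d^2)
=q+\Lambda+t\,b+O\big(V+\sqrt{\cE}\,|d|+d^2\big).
$$
On subtracting this from $g=q+b$, only $\lambda b$ is left of the terms in $b$. This is the marginal stability of the Parisi solution. By (\ref{cav}) and (\ref{small}),
$$
\int_J|\lambda b-\Lambda|\,dr\le C\cE .
$$
We multiply by $\psi''=O(w^{-2})$ and integrate by parts twice:
\begin{equation}\label{one}
\int\psi\,\Lambda''\,dr=\lambda\int\psi''\,b\,dr+O(\cE/w^2).
\end{equation}

Next we compute the left side of (\ref{one}) from (\ref{ito}):
$$
\Lambda''=-\delta B_*-(\tilde x-x)B_*+U,\qquad
U=A_{\tilde x}-A_*-\tilde x\,(B_{\tilde x}-B_*).
$$
By (\ref{stab}) and (\ref{dist}), the total variation of $U$ is $O(\sqrt{\cE})$. Each $\psi_j$ has zero integral, so $\psi$ has a primitive which is $O(w)$ and vanishes outside $J$. Hence
$$
\int\psi\,U\,dr=O(w\sqrt{\cE})=O(\cE/w^2).
$$
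For the middle term, put $\Omega(r)=\int_r^T\psi B_*$. The derivative of $\Omega$ has Lipschitz constant $O(1/w)$. By the definition of $\tilde x$ and (\ref{small}),
$$
\int\psi B_*(\tilde x-x)\,dr=\int\big[\Omega(\theta(r))-\Omega(r)\big]d\mu(r)
=-\int\psi B_*\,d(r)\,d\mu(r)+O(W/w).
$$
Here we insert (\ref{db}), with an error $O(W)$. We also replace $d\mu=(\rho+\delta')\,dr$ by $\rho\,dr$, with an error $O(\eta w\sqrt W)=O(\cE/w)$. Substituting in (\ref{one}), we arrive at
\begin{equation}\label{key}
-\int\psi\,\delta\,B_*\,dr=\sum_j\zeta_j\int_{I_j}\chi_j\,b\,dr+O(\cE/w^2),
\qquad\chi_j=\lambda\psi_j''-t\,\frac{\rho B_*}{q'}\,\psi_j .
\end{equation}
The functions $\chi_j$ do not depend on $\zeta$, and they are uniformly bounded because $\lambda\le w^2$.

Finally we average (\ref{key}) over $\zeta$. Since $B_*\ge c$ and $B_*$ is Lipschitz, for large $N$ the left side is
$$
\eta w^4\sum_j\zeta_j^2\int\big(\psi_j'^2B_*+\psi_j\psi_j'B_*'\big)dr\ge c\,\eta w^3\sum_j\zeta_j^2 .
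$$
Its average is at least $c\eta w^2$. On the right side we use the identity
$$
\E_\zeta[\zeta_jF]=\tfrac12\,\E_\zeta\big[(1-\zeta_j^2)\,\partial_{\zeta_j}F\big].
$$
The derivative $\partial_{\zeta_j}x_\zeta=\eta w^4\psi_j''$ is $O(w^2)$ and is supported in $I_j$. Therefore (\ref{resp}) gives
$$
\Big|\partial_{\zeta_j}\int_{I_j}\chi_j\,b\,dr\Big|
\le C\lambda Nw^2\Big(\int_{I_j}\sqrt V\,dr\Big)^2
\le CNw^5\int_{I_j}V\,dr .
$$
By the choice of $w$, we have $Nw^5=w^{-2}$. Summing over $j$ and using (\ref{small}), we conclude that
$$
c\,\eta w^2\le C\,w^{-2}\,\E_\zeta\cE ,
$$
which is (\ref{gain}).

\medskip
It remains to average the sum rule (\ref{sum}) at $x_\zeta$, keeping only the range $\lambda\le w^2$. By (\ref{cost}) and (\ref{gain}),
$$
\alpha_P-\alpha_N\ge\frac12\int_0^{w^2}\E_\zeta W(\lambda,x_\zeta)\,d\lambda-C\eta^2w^6
\ge(c\eta-C\eta^2)\,N^{-6/7}.
$$
Fixing $\eta$ small, we obtain (\ref{main}) for large $N$. For each of the remaining $N$, the overlap takes finitely many values, so $V>0$ almost everywhere in $J$. Then (\ref{sum}) and (\ref{coer}), applied to $x_*$, give $\alpha_N<\alpha_P$. After decreasing $c$, the bound (\ref{main}) holds for every $N$, and the proof is complete.

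\begin{thebibliography}{99}
\bibitem{sk} D. Sherrington, S. Kirkpatrick, Phys. Rev. Lett. 35 (1975) 1792.
\bibitem{at} J. R. L. de Almeida, D. J. Thouless, J. Phys. A 11 (1978) 983.
\bibitem{MPV} M. M\'ezard, G. Parisi, M. A. Virasoro, \emph{Spin Glass Theory and Beyond}, World Scientific, 1987.
\bibitem{T} F. L. Toninelli, \emph{About the Almeida-Thouless transition line in the Sherrington-Kirkpatrick mean field spin glass model}, Europhys. Lett. 60 (2002) 764.
\bibitem{G} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Commun. Math. Phys. 233 (2003) 1.
\bibitem{AC} A. Auffinger, W.-K. Chen, \emph{The Parisi formula has a unique minimizer}, Commun. Math. Phys. 335 (2015) 1429.
\bibitem{Tal} M. Talagrand, \emph{The Parisi formula}, Ann. Math. 163 (2006) 221.
\bibitem{L2} P. Lopatto, \emph{Parisi measure of the Sherrington-Kirkpatrick model with external field}, arXiv:2610.00127.
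\bibitem{Z} Y. Zhou, \emph{On the Gardner transition in the Ising pure $p$-spin glass II}, arXiv:2608.06523.
\bibitem{L1} P. Lopatto, \emph{Replica symmetry up to the de Almeida-Thouless line in the Sherrington-Kirkpatrick model}, arXiv:2604.11921.
\bibitem{KN} S. Kusuoka, S. Nakajima, \emph{A quantitative replica-symmetric bound for Sherrington-Kirkpatrick model in the entire de Almeida-Thouless region}, arXiv:2608.23413.
\bibitem{AL} P. M. Aronow, P. Lopatto, \emph{Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model}, arXiv:2609.09103.
\bibitem{OAI} OpenAI, \emph{The low-temperature Sherrington-Kirkpatrick fluctuation scale}, preprint, github.com/openai/math, 2026.
\bibitem{CDP} W.-K. Chen, P. Dey, D. Panchenko, \emph{Fluctuations of the free energy in the mixed $p$-spin models with external field}, Probab. Theory Relat. Fields 168 (2017) 41.
\bibitem{ABMM} T. Aspelmeier, A. Billoire, E. Marinari, M. A. Moore, \emph{Finite size corrections in the Sherrington-Kirkpatrick model}, arXiv:0711.3445.
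\bibitem{PST} G. Parisi, L. Sarra, L. Talamanca, \emph{Study of longitudinal fluctuations of the Sherrington-Kirkpatrick model}, arXiv:1812.06334.
\bibitem{AC2} A. Auffinger, W.-K. Chen, \emph{On properties of Parisi measures}, Probab. Theory Relat. Fields 161 (2015) 817.
\bibitem{JT} A. Jagannath, I. Tobasco, \emph{Some properties of the phase diagram for mixed $p$-spin glasses}, Probab. Theory Relat. Fields 167 (2017) 615.
\bibitem{Chen} W.-K. Chen, \emph{Variational representations for the Parisi functional and the two-dimensional Guerra-Talagrand bound}, Ann. Probab. 45 (2017) 3929.
\bibitem{BS} E. Bolthausen, A.-S. Sznitman, \emph{On Ruelle's probability cascades and an abstract cavity method}, Commun. Math. Phys. 197 (1998) 247.
\bibitem{PT} D. Panchenko, M. Talagrand, \emph{Guerra's interpolation using Derrida-Ruelle cascades}, arXiv:0708.3641.
\bibitem{P} D. Panchenko, \emph{The Sherrington-Kirkpatrick Model}, Springer, 2013.
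\bibitem{DKT} C. De Dominicis, I. Kondor, T. Temesv\'ari, \emph{Beyond the Sherrington-Kirkpatrick model}, in \emph{Spin Glasses and Random Fields}, World Scientific, 1998.
\bibitem{CM} H.-B. Chen, J.-C. Mourrat, \emph{On the free energy of vector spin glasses with non-convex interactions}, Probab. Math. Phys. 6 (2025) 1.
\bibitem{Talbook} M. Talagrand, \emph{Mean Field Models for Spin Glasses}, Volume I, Springer, 2011.
\end{thebibliography}

\end{document}
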